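\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A direct proof of scattering under partial harmonic confinement]{A direct proof of scattering for the two-dimensional quintic Schr\"odinger equation under partial harmonic confinement}
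\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma, Song, Zhang, Zhao and Zheng that every solution with finite mass and energy of
\[
i\partial_tu+(\partial_x^2+\partial_y^2)u-y^2u=|u|^4u,\qquad (t,x,y)\in\R\times\R\times\R,
\]
scatters in the energy space. The main tool is an interaction Morawetz functional which is bounded on $L^2$. It is almost monotone along any slowly growing concave length scale on which the mass is not concentrated, and a suitable choice of the scale gives scattering. The proof uses no profile decomposition, minimal counterexample, normal form, resonant system or long-time Strichartz estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the defocusing quintic Schr\"odinger equation in the plane, with a harmonic trap in one direction:
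\begin{equation}\label{NLS}\tag{PHNLS}
\begin{cases}
i\partial_tu+(\partial_x^2+\partial_y^2-y^2)u=|u|^4u,&(t,x,y)\in\R\times\R\times\R,\\
u(0)=u_0.
\end{cases}
\end{equation}
Equations of this type model Bose--Einstein condensates in elongated traps. The flow conserves
\begin{align*}
\text{Mass: }\quad M(u)&=\int_{\R^2}|u|^2\,dx\,dy,\\
\text{Energy: }\quad E(u)&=\int_{\R^2}\Big(\frac12|\nabla u|^2+\frac12y^2|u|^2+\frac16|u|^6\Big)\,dx\,dy.
\end{align*}
Only the $x$-direction disperses for large times, and with respect to that direction the quintic power is mass-critical.

\subsection{Earlier results on scattering for \eqref{NLS} and related models}

Without a potential, scattering for the defocusing mass-critical equation with general data is due to Dodson; the one-dimensional case is \cite{D1}. His proof excludes a minimal counterexample by long-time Strichartz estimates and a frequency-localized interaction Morawetz estimate. Recently Wang \cite{W} gave a direct proof for the cubic equation on $\R^2$ and for finite cubic systems. It uses a frequency-truncated energy and bilinear virial estimates, and it deduces scattering from the pseudoconformal symmetry, which \eqref{NLS} does not have.

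With one confined direction and a power above the mass-critical one, scattering follows from the usual interaction Morawetz estimate. See Antonelli--Carles--Drumond Silva \cite{ACS} for the harmonic trap and Tzvetkov--Visciglia \cite{TV} for waveguides. At the mass-critical power this argument does not close. The quintic equation on $\R\times\mathbb T$ was treated by Cheng--Guo--Zhao \cite{CGZ}, and the partially trapped cubic equation on $\R^3$ by Cheng--Guo--Guo--Liao--Shen \cite{CGGLS}.

Scattering for \eqref{NLS} was proved by Ma--Song--Zhang--Zhao--Zheng \cite{MSZZZ}, and we know of no other proof. Their argument has two layers. A profile decomposition and a normal form reduce the problem to scattering for an infinite resonant system. That system is then treated by a second concentration-compactness argument and a vector-valued version of Dodson's estimates in $U^p$ and $V^p$ spaces.

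\subsection{Main results}

Put $U(t)=e^{it(\partial_x^2+\partial_y^2-y^2)}$ and
\[
\cA f=(f,\partial_xf,\partial_yf,yf),\qquad
\Sigma=\{f:\ \|f\|_\Sigma:=\|\cA f\|_{L^2(\R^2)}<\infty\}.
\]
We give a direct proof of the main theorem of \cite{MSZZZ}.

\begin{theorem}[{\cite[Theorem 1.1]{MSZZZ}}]\label{Thm1}
For every $u_0\in\Sigma$, the problem \eqref{NLS} has a unique solution $u\in C(\R,\Sigma)$, and there are $u_\pm\in\Sigma$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-U(t)u_\pm\|_\Sigma=0 .
\]
\end{theorem}

The new ingredient concerns the concentration of mass in the free direction. Let $\kappa(x)=\frac14(1+|x|)e^{-|x|}$, and for a length $\ell>0$ set
\begin{equation}\label{defC}
\cC(t,\ell)=\iint\kappa\Big(\frac{x-z}{\ell}\Big)\|u(t,x)\|_{L^2_y}^2\|u(t,z)\|_{L^2_y}^2\,dx\,dz .
\end{equation}
An \emph{admissible scale} is a function $L\in C^2([T,\infty))$, with $T$ a positive integer, such that
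\begin{equation}\label{adm}
1\le L\le t,\qquad 0<L'\le L/t,\qquad 0\le -L''\le 2L/t^2 .
\end{equation}

\begin{theorem}[Morawetz estimate along a concave scale]\label{Thm2}
Let $u\in C(\R,\Sigma)$ be a nonzero solution of \eqref{NLS}. There is $\eta>0$, depending only on its mass and energy, with the following property. If $L$ is an admissible scale and $\cC(t,L(t))\le\eta$ for all $t\ge T$, then
\begin{enumerate}
\item[(i)] $\displaystyle\int_T^\infty\|u(t)\|_{L^6(\R^2)}^6\,dt\lesssim1+\int_T^\infty L(t)^{-2}\,dt$;
\item[(ii)] if $\int_T^\infty L^{-2}\,dt=\infty$, then $\cC(t,L(t))\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The only results on Schr\"odinger equations that we quote are the linear Strichartz estimates and the conservation of mass and energy. In particular, we use neither Dodson's theorem nor any statement from \cite{MSZZZ}.
\end{remark}

\begin{remark}
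The resonant system plays no role here, so the second theorem of \cite{MSZZZ}, which concerns that system, is neither needed nor reproved. The method of \cite{MSZZZ} also gives space-time bounds that are uniform on bounded subsets of $\Sigma$. Such bounds are not part of Theorem \ref{Thm1}, and we do not claim them.
\end{remark}

\subsection{Outline of the proof}

To $u(t)$ we attach a nonnegative density $S(k,\xi)$, which describes the relative position $k$ and the relative momentum $\xi$ of two particles in the $x$-direction. The linear flow transports it freely. The usual interaction Morawetz action is the integral of $\sgn(k)\,\xi$ against $S$. We use instead the bounded symbol
\begin{equation}\label{symbol}
\int_0^1\alpha\Big(\frac{k}{sL}\Big)\,\psi\big(s(L\xi-\tfrac12L'k)\big)\,\frac{ds}{s},
\end{equation}
where $\alpha$ is a smoothed sign and $\psi$ is a truncated momentum. There are three steps.

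First, the linear flow increases this functional, and the only term caused by the motion of $L$ has a good sign when $L$ is concave.

Second, the nonlinear contribution at each scale $sL$ is a nonnegative pressure term plus errors. The errors are smaller than the linear gain if the mass is not concentrated at scale $L$, except at times when $u$ focuses in $y$. The Strichartz estimate for the oscillator shows that such times are rare, and they are harmless because the gain varies slowly in time. This proves Theorem \ref{Thm2}.

Third, let $\Lambda(t)$ be the length at which $\cC(t,\cdot)$ equals $\eta$. If $\Lambda(t)\gtrsim t$, then Theorem \ref{Thm2}(i) gives $u\in L^6_{t,x,y}$, and hence scattering. Otherwise we construct an admissible $L\le\Lambda$ which is comparable to $\Lambda$ at arbitrarily large times. Then (ii) forces $\int L^{-2}\,dt<\infty$, and (i) applies again.

Several ingredients have earlier sources. Interaction Morawetz estimates were introduced in \cite{CKSTT}; their one-dimensional form is due to \cite{CGT,PV}, and a kinetic version appears in \cite{Mo}. The density $S$ is the squared ambiguity function of time-frequency analysis \cite{G}. Weights that are convolution squares, time-dependent radii, logarithmic averaging over the radius and the removal of a local Galilean phase occur in the work of Dodson \cite{D2} and Dodson--Murphy \cite{DM}. For $L=t$, the expression $L\xi-\frac12L'k$ corresponds to the Galilean vector field in Nakanishi's Morawetz estimate \cite{N}. The truncation in $\psi$ replaces the frequency localization of \cite{D1}. To our knowledge, the functional \eqref{symbol}, the fixed-time absorption of its errors and the argument with a concave scale are new.

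\subsection{Organization of the paper}

Section \ref{sec:pre} fixes notation and introduces $S$. Section \ref{sec:local} recalls the Cauchy theory and reduces scattering to an $L^6$ bound. Section \ref{sec:id} contains the Morawetz identity, and Section \ref{sec:fixed} estimates its nonlinear term. Theorem \ref{Thm2} is proved in Section \ref{sec:mor} and Theorem \ref{Thm1} in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and elementary inequalities}

We write $F(u)=|u|^4u$. A function on $\R^2$ is viewed as a function of $x$ with values in functions of $y$. The symbols $\|\cdot\|_p$ and $(\cdot,\cdot)$ always denote the norm of $L^p_y$ and the inner product of $L^2_y$, linear in the first slot. Convolutions and the differences $\delta_hf=f(\cdot+h)-f$ act in $x$.

For $f\in H^1(\R_y)$, the bound $2|f(y)|^n\le n\int|f|^{n-1}|f'|$ with $n=2,3,4$ gives
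\begin{equation}\label{GN}
\|f\|_\infty^2\le\|f\|_2\|f'\|_2,\qquad
\|f\|_\infty^3\le\tfrac32\|f\|_2^2\|f'\|_\infty,\qquad
\|f\|_\infty^4\le2\|f\|_6^3\|f'\|_2 .
\end{equation}
Let $\chi(x)=\frac12e^{-|x|}$, $\chi_\lambda=\lambda^{-1}\chi(\cdot/\lambda)$ and $\alpha(x)=\int_0^x\kappa$. Then
\[
\kappa=\chi*\chi,\quad \alpha=\tfrac12\sgn*\,\kappa,\quad |\chi'|=\chi,\quad|\kappa'|\le\kappa,\quad
\chi(x+h)\le e^{|h|}\chi(x),\quad\chi_{\lambda/2}\le2\chi_\lambda .
\]
We use the local norm $\|f\|_{(x)}^2=\int\chi(x-z)\|f(z)\|_2^2\,dz$. An integration by parts on each of the half-lines $z>x$ and $z<x$, followed by Cauchy--Schwarz, gives the Poincar\'e inequality
\begin{equation}\label{Poincare}
\|f-f(x)\|_{(x)}\le2\|f'\|_{(x)},\qquad f\in H^1(\R;L^2_y).
\end{equation}

\subsection{The pair distribution}

For $w\in L^2(\R^2)$ and a function $a$ on $\R^2$, define
\begin{gather*}
\cV_w(k,\xi;y,y')=\int w(x+k,y)\overline{w(x,y')}e^{-ix\xi}\,dx,\qquad
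S_w(k,\xi)=\frac1{2\pi}\|\cV_w(k,\xi)\|_{L^2_{y,y'}}^2,\\
\av{a}_w=\iint a(k,\xi)S_w(k,\xi)\,dk\,d\xi .
\end{gather*}
By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{Sbounds}
0\le S_w\le\frac{M(w)^2}{2\pi},\qquad\av1_w=M(w)^2,\qquad\av{\xi^2}_w\le4M(w)\|\partial_xw\|_{L^2}^2 .
\end{equation}
The map $w\mapsto\cV_w$ is a bounded real-quadratic map from $L^2(\R^2)$ to $L^2(\R^4)$. Hence $w\mapsto S_w$ is $C^1$ from $L^2$ to $L^1$. For $w\in L^2\cap L^{10}$ and bounded $a$ we may therefore define
\[
\cN_w[a]=\frac{d}{d\tau}\Big|_{\tau=0}\av a_{w-i\tau F(w)},
\]
which is the integral of $a$ against a real $L^1$ function. To compute it, put
\[
g_h(x)=(w(x+h),w(x)),\qquad
N_h(x)=\int\big(|w(x+h,y)|^4-|w(x,y)|^4\big)w(x+h,y)\overline{w(x,y)}\,dy .
\]

\begin{lemma}\label{lem:formula}
For a bounded real function $b$ and $h\in\R$,
\begin{gather}
\av{b(k)e^{ih\xi}}_w=\iint b(x-z)g_h(x)\overline{g_h(z)}\,dx\,dz,\label{pair}\\
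\big|\cN_w[b(k)e^{ih\xi}]\big|\le2M(w)\sup|b|\,\|N_h\|_{L^1}.\label{Nabs}
\end{gather}
In particular $\cN_w[b(k)]=0$. If $b$ is odd, then
\begin{equation}\label{Nodd}
\cN_w[b(k)\sin h\xi]=-2\re\int N_h\,\overline{b*g_h}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Plancherel gives $\int S_w(k,\xi)e^{ih\xi}\,d\xi=\int g_h(z+k)\overline{g_h(z)}\,dz$ for almost every $k$, which is \eqref{pair}. Along $w-i\tau F(w)$, the derivative of $g_h$ at $\tau=0$ is $-iN_h$. Also $\|g_h\|_{L^1}\le M(w)$. Differentiating \eqref{pair} gives \eqref{Nabs}, and taking the imaginary part gives \eqref{Nodd}.
\end{proof}

Note that $\cC(t,\ell)=\av{\kappa(k/\ell)}_{u(t)}$, by \eqref{pair} with $h=0$.

\begin{lemma}[Covariance]\label{lem:cov}
Let $f\in L^2(\R^2)$. Then $S_{U(t)f}(k,\xi)=S_f(k-2t\xi,\xi)$. If moreover $f\in L^{10}$, $r>0$, $\beta\in\R$ and
\[
w(x,y)=r^{1/2}e^{-i\beta rx^2/4}f(rx,y),\qquad X=k/r,\qquad Y=r\xi-\beta k/2,
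\]
then $\av{a(X,Y)}_f=\av a_w$ and $\cN_f[a(X,Y)]=r^{-2}\cN_w[a]$ for bounded $a$.
\end{lemma}

\begin{proof}
The oscillator group acts unitarily in $y$ and $y'$, so it does not change $S$. The Fourier transform in $x$ shows that $e^{it\partial_x^2}$ replaces $\cV_f(k,\xi)$ by $e^{it\xi^2}\cV_f(k-2t\xi,\xi)$. For the second statement, a substitution gives $\cV_w(X,Y)=e^{-i\beta rX^2/4}\cV_f(k,\xi)$, and $dX\,dY=dk\,d\xi$. Finally, the linear map $f\mapsto w$ sends $F(f)$ to $r^{-2}F(w)$.
\end{proof}

\section{Well-posedness and scattering criterion}\label{sec:local}

The material of this section is standard. The group $U(t)$ is unitary on $L^2$ and on $\Sigma$. It maps $L^1_xL^2_y$ to $L^\infty_xL^2_y$ with norm $O(|t|^{-1/2})$. For $|t|\le1$, Mehler's formula shows that it also maps $L^1_yL^2_x$ to $L^\infty_yL^2_x$ with norm $O(|t|^{-1/2})$, and $L^1$ to $L^\infty$ with norm $O(|t|^{-1})$. It commutes with $\partial_x$, and $(y\pm\partial_y)U(t)=e^{\mp2it}U(t)(y\pm\partial_y)$. The $TT^*$ argument therefore gives the following estimates.

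\begin{proposition}[Strichartz estimates, \cite{ACS,KT}]
Let $i\partial_tf+(\Delta-y^2)f=g$ on an interval $I\ni t_0$. Then, with a constant independent of $I$,
\begin{equation}\label{Str1}
\|\cA f\|_{L^\infty_tL^2_{x,y}\cap L^4_tL^\infty_xL^2_y}\lesssim\|f(t_0)\|_\Sigma+\|\cA g\|_{L^{4/3}_tL^1_xL^2_y}.
\end{equation}
If $|I|\le1$, then also
\begin{gather}
\|\cA f\|_{L^\infty_tL^2_{x,y}\cap L^4_{t,x,y}\cap L^4_tL^\infty_xL^2_y\cap L^4_tL^\infty_yL^2_x}
\lesssim\|f(t_0)\|_\Sigma+\|\cA g\|_{L^1_tL^2_{x,y}},\label{Str2}\\
\|f\|_{L^4_{t,x,y}}\lesssim\|f(t_0)\|_{L^2}+\|g\|_{L^{4/3}_{t,x,y}}.\label{Str3}
\end{gather}
\end{proposition}

\begin{lemma}[Global well-posedness]\label{lem:gwp}
For $u_0\in\Sigma$ there is a unique solution $u\in C(\R,\Sigma)$, and $E_0:=\sup_t\|u(t)\|_\Sigma\le(M+2E)^{1/2}$. On every time interval of length one,
\begin{equation}\label{unit}
\|\cA u\|_{L^4_tL^\infty_xL^2_y}+\|G\|_{L^4_t}\le C(E_0),\qquad\text{where } G(t)=\|\partial_yu(t)\|_{L^\infty_yL^2_x}.
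\end{equation}
\end{lemma}

\begin{proof}
We have $|\cA F(u)|\le5|u|^4|\cA u|$. The inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^4}\|\nabla f\|_{L^4}$ on $\R^2$ gives
\[
\|u\|_{L^4_tL^\infty_{x,y}}^4\lesssim|I|^{1/2}\|u\|_{L^\infty_tH^1}^2\|\nabla u\|_{L^4_{t,x,y}}^2 .
\]
By \eqref{Str2}, the Duhamel map is a contraction for the $L^\infty_tL^2$ distance on a ball of the norm $\|\cA u\|_{L^\infty_tL^2\cap L^4_{t,x,y}}$, for a time depending only on $\|u_0\|_\Sigma$. Uniqueness in $C_t\Sigma$ follows from \eqref{Str3} and $H^1\subset L^8$. Mass and energy are conserved; see \cite[Section 9.2]{C}, which covers smooth nonnegative potentials with bounded derivatives of order at least two. So the construction can be iterated with a fixed time step, and \eqref{Str2} gives \eqref{unit}.
\end{proof}

From now on $u$ is a fixed nonzero solution, $M=M(u)$, and $\av a=\av a_{u(t)}$. Implicit constants depend only on an upper bound for $E_0$, unless indicated otherwise.

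\begin{proposition}[Scattering criterion]\label{prop:crit}
If $u\in L^6([T,\infty)\times\R^2)$ for some $T$, then $u$ scatters in $\Sigma$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By the last inequality in \eqref{GN}, $\int\|u(t,x)\|_\infty^4\,dx\lesssim\|u(t)\|_{L^6}^3$. Hence, on any interval,
\[
\|\cA F(u)\|_{L^{4/3}_tL^1_xL^2_y}\lesssim\|u\|_{L^6_{t,x,y}}^3\|\cA u\|_{L^4_tL^\infty_xL^2_y}.
\]
Increase $T$ so that the $L^6$ norm on $[T,\infty)$ is small. The last factor is finite on each $[T,T']$ by \eqref{unit}, so \eqref{Str1} bounds it uniformly in $T'$. Thus $\cA F(u)\in L^{4/3}_tL^1_xL^2_y$ on $[T,\infty)$. By \eqref{Str1} again, $U(-t)u(t)$ is Cauchy in $\Sigma$.
\end{proof}

\section{The interaction Morawetz identity in phase space}\label{sec:id}

Let $\cT=\partial_t+2\xi\partial_k$ be the free transport operator.

\begin{lemma}[Morawetz identity]\label{lem:id}
Let $a(t,k,\xi)$ be $C^1$, and suppose that $a$ and $(1+|\xi|)^{-1}\cT a$ are bounded, locally uniformly in $t$. Then $\av a$ is locally Lipschitz in $t$, and
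\begin{equation}\label{id}
\frac d{dt}\av a=\av{\cT a}+\cN_{u(t)}[a].
\end{equation}
\end{lemma}

\begin{proof}
Since $F(u)\in C_tL^2$, the function $f(t)=U(-t)u(t)$ is $C^1$ in $L^2$, with $f'=-iU(-t)F(u)$. So $S_{f(t)}$ is $C^1$ in $L^1$. By Lemma \ref{lem:cov}, $\av a=\iint a(t,k+2t\xi,\xi)S_{f(t)}\,dk\,d\xi$. Differentiating the first factor gives $\av{\cT a}$, by dominated convergence and \eqref{Sbounds}. Differentiating the second gives $\cN_{u(t)}[a]$.
\end{proof}

We first recover the classical estimate \cite{ACS,CGT,PV} in the form that we need.

\begin{lemma}\label{lem:classical}
For $r>0$ let $K_r(t)=r^{-1}\av{\kappa(k/r)\xi^2}$. Then $\int_\R K_r\,dt\lesssim1$, uniformly in $r$.
\end{lemma}

\begin{proof}
Integrate \eqref{id} over a compact interval with $a=\alpha(k/r)h^{-1}\sin h\xi$, and let $h\to0$. By \eqref{Sbounds}, $|\av a|\lesssim1$ and $\av{\cT a}\to2K_r$ boundedly. Since $|u|^4\in W^{1,3/2}(\R^2)$ and $u\in L^6(\R^2)$, we have $h^{-1}N_h\to\frac23\partial_x\|u\|_6^6$ and $g_h\to g_0$ in $L^1_x$, with bounds uniform in $t$ and $h$. By \eqref{Nodd}, the nonlinear term tends to $\frac4{3r}\int\|u\|_6^6\,(\kappa(\cdot/r)*g_0)\,dx\ge0$.
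\end{proof}

For a positive $C^2$ function $r(t)$ we use the coordinates
\begin{equation}\label{XY}
X=\frac kr,\quad Y=r\xi-\frac{r'k}2,\qquad\text{which satisfy}\qquad \cT X=\frac{2Y}{r^2},\quad\cT Y=-\frac{r''k}2 .
\end{equation}
Put $\cI_r(t)=\av{\kappa(X)\min(|Y|,Y^2)}$.

\begin{lemma}[Decay of the concentration]\label{lem:decay}
If $\int_T^\infty r^{-2}\cI_r\,dt<\infty$ and $\int_T^\infty r^{-2}\,dt=\infty$, then $\cC(t,r(t))\to0$ as $t\to\infty$. In particular, $\cC(t,\ell)\to0$ for each fixed $\ell>0$.
\end{lemma}

\begin{proof}
Write $\cC=\cC(t,r(t))=\av{\kappa(X)}$ and $\cI=\cI_r$. For $0<\lambda\le1$, splitting at $|Y|=\lambda$ and using $S\le M^2/2\pi$ gives $\cC\le M^2\lambda/\pi+\cI/\lambda^2$. The choice $\lambda=\cC/M^2$ yields $\cC^3\lesssim\cI$.

The symbol $\kappa(X)$ has no nonlinear term. By \eqref{id}, \eqref{XY} and Cauchy--Schwarz on the set $|Y|\le1$,
\[
\Big|\frac d{dt}\cC^2\Big|\le4r^{-2}\cC\av{\kappa(X)|Y|}\le4r^{-2}\big(\cC\cI+\cC^{3/2}\cI^{1/2}\big)\lesssim r^{-2}\cI .
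\]
So $\cC$ has a limit. The limit is zero because $\int r^{-2}\cC^3\,dt<\infty$. For constant $r=\ell$ we have $r^{-2}\cI_r\le\ell K_\ell$, so Lemma \ref{lem:classical} gives the last assertion.
\end{proof}

\section{Nonlinear estimates at a fixed time}\label{sec:fixed}

In this section $w$ is any nonzero function in $L^2\cap L^{10}(\R^2)$ with $\|w\|_{L^2},\|\partial_yw\|_{L^2}\le E_0$. This class is invariant under the rescalings of Lemma \ref{lem:cov}.

Let $0<\eps\le1$. Implicit constants are independent of $\eps$ until it is fixed in Proposition \ref{prop:fixed}. Define the truncated momentum $\psi$ and the gain $Q$ by
\begin{gather*}
\psi(\xi)=\eps^{-3}\int_0^\eps(\eps-h)\sin h\xi\,dh,\qquad
m(\xi)=\xi\psi(\xi)=\eps^{-3}\int_0^\eps(1-\cos h\xi)\,dh\ge0,\\
Q=Q(w)=\av{\kappa(k)m(\xi)}_w .
\end{gather*}
Write $\phi=|w|$. At scale $\lambda>0$, the local mass, transverse energy, mean and variance are
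\[
\rho_\lambda=\chi_\lambda*\|w\|_2^2,\quad
\sigma_\lambda=\chi_\lambda*\|\partial_yw\|_2^2,\quad
c_\lambda=\chi_\lambda*\phi,\quad
v_\lambda(x)=\int\chi_\lambda(x-z)\|\phi(z)-c_\lambda(x)\|_2^2\,dz .
\]
We drop the index from these four functions when $\lambda=1$, and we put $p(x)=\|c(x)\|_6^6$. Note that $\rho_\lambda>0$, and that $\rho$ and $c$ change by at most a factor $e$ under $x$-translations of length at most one. Finally, set
\[
J_\lambda=\frac1\lambda\int\rho_\lambda v_\lambda\,dx,\qquad
J^*=\sum_{j\ge0}2^{-j/30}J_{2^{-j}},\qquad
\theta_\lambda=\frac{\lambda\|c_\lambda\|_\infty^4}{\rho_\lambda},\qquad
\Theta=\sup_{\lambda\le1}\sup_x\theta_\lambda(x).
\]
Since $\|c_\lambda\|_2^2\le\rho_\lambda$ and $\|\partial_yc_\lambda\|_2^2\le\sigma_\lambda$, \eqref{GN} gives
\begin{equation}\label{theta}
\|c_\lambda\|_\infty^4\le\rho_\lambda\sigma_\lambda,\qquad\text{hence}\qquad\Theta\lesssim1,\quad\int\theta_\lambda\,dx\lesssim\lambda .
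\end{equation}
The quantity $J_\lambda$ depends only on $|w|$, and
\begin{equation}\label{Jscale}
J_\lambda(w)=\lambda^{-2}J_1\big(\lambda^{1/2}w(\lambda x,y)\big).
\end{equation}

\subsection{Coercivity of the gain}

The gain measures how far $w$ is, locally, from a plane wave in $x$. For $0<h\le\eps$ put
\[
\gamma=\chi*g_h,\qquad\omega=\gamma/\rho,\qquad q_h(x)=\rho(x)^2+\rho(x+h)^2-2|\gamma(x)|^2 .
\]
By \eqref{pair} and $\kappa=\chi*\chi$,
\begin{equation}\label{Qq}
\int_0^\eps\!\!\int q_h\,dx\,dh=2\eps^3Q .
\end{equation}

\begin{lemma}\label{lem:coer}
We have $|\omega|\le2$, $\|c^5\|_2^2\le\rho\sigma p$, and
\begin{gather}
\rho(x)\|w(\cdot+h)-\omega(x)w\|_{(x)}^2+\rho(x)\|\delta_h\phi\|_{(x)}^2+\rho(x)^2|\omega'(x)|^2\le3q_h(x),\label{co1}\\
\sup p+\int\sigma p\,dx+\int(p/\rho)^2\,dx\lesssim J_1\lesssim Q.\label{co2}
\end{gather}
\end{lemma}

\begin{proof}
For the norm $\|\cdot\|_{(x)}$, the vectors $w(\cdot+h)$ and $w$ have squared norms $\rho_+=\rho(x+h)$ and $\rho=\rho(x)$, and inner product $\gamma(x)$. Therefore $|\omega|^2\le\rho_+/\rho\le e$, and
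\begin{gather*}
\rho\|w(\cdot+h)-\omega(x)w\|_{(x)}^2=\rho\rho_+-|\gamma|^2\le q_h/2,\\
\rho\|\delta_h\phi\|_{(x)}^2\le\rho(\rho+\rho_+-2|\gamma|)\le(\rho+\rho_+)^2-4|\gamma|^2\le2q_h .
\end{gather*}
Also $\rho\omega'=\gamma'-\omega\rho'=\int\chi'(x-z)\big(w(z+h)-\omega(x)w(z),w(z)\big)\,dz$. So $\rho^2|\omega'|^2\le q_h/2$ by Cauchy--Schwarz, and \eqref{co1} follows.

Next let $f=2\eps^{-2}\int_0^\eps(\eps-h)\phi(\cdot+h)\,dh$. Then
\[
f'=2\eps^{-2}\int_0^\eps\delta_h\phi\,dh,\qquad f-\phi=2\eps^{-2}\int_0^\eps(\eps-h)\delta_h\phi\,dh .
\]
The mean minimizes the quadratic deviation, so \eqref{Poincare} gives
\[
v(x)\le\|\phi-f(x)\|_{(x)}^2\lesssim\|\phi-f\|_{(x)}^2+\|f'\|_{(x)}^2\lesssim\eps^{-3}\int_0^\eps\|\delta_h\phi\|_{(x)}^2\,dh .
\]
With \eqref{co1} and \eqref{Qq}, this proves $J_1\lesssim Q$.

By \eqref{theta}, $\|c^5\|_2^2\le\rho\sigma p$ and $p\le\sigma\rho^2$. In particular $p$ is bounded and integrable, and $(p/\rho)^2\le\sigma p$. Since $\int\chi'=0$, we have $\|\partial_xc\|_2^2\le v$. Hence
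\[
\sup p\le\int|p'|\le6\int(\sigma p)^{1/2}(\rho v)^{1/2}\le6\Big(\sup p\int\sigma\Big)^{1/2}J_1^{1/2}.
\]
As $\int\sigma\lesssim1$, we obtain $\sup p\lesssim J_1$, and then $\int\sigma p\lesssim J_1$.
\end{proof}

\subsection{The pressure term}

We now show that the local average of $N_h$ is, up to a small error, a multiple of a difference of the pressure $p$.

\begin{lemma}\label{lem:pressure}
We have
\begin{gather}
\int_0^\eps\big\|\chi*N_h-\tfrac23\,\omega\,\delta_hp\big\|_{L^1}\,dh\lesssim\Theta^{2/3}(Q+J^*),\label{pr1}\\
\int_0^\eps\|N_h\|_{L^1}\,dh\lesssim Q+J^*.\label{pr2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: deviations from the local mean.} We claim that
\begin{equation}\label{Z}
Z:=\Big(\iint\chi(x-z)\|\phi(z)-c(x)\|_6^5\,dz\,dx\Big)^{1/5}\lesssim\Theta^{2/15}(J^*)^{1/6}.
\end{equation}
The function $d=c_{\lambda/2}-c_\lambda$ satisfies $|d|\le c_\lambda$ and $\|d\|_2^2\le2v_\lambda$, because $\chi_{\lambda/2}\le2\chi_\lambda$. Thus $\|d\|_6^6\le2\theta_\lambda\,\rho_\lambda v_\lambda/\lambda$. For $\lambda\le1$, H\"older's inequality and \eqref{theta} give
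\[
\int\|d\|_6^5\,dx\lesssim\Big(\int\theta_\lambda^5\,dx\Big)^{1/6}J_\lambda^{5/6}\lesssim(\lambda\Theta^4)^{1/6}J_\lambda^{5/6}.
\]
The same bounds hold for $d=\partial_xc$ with $\lambda=1$. Now write $\phi(z)-c(x)=(c(z)-c(x))+(\phi-c)(z)$. Since $\int\chi(k)|k|^5dk<\infty$ and $c_\lambda\to\phi$ in $L^2$ as $\lambda\to0$,
\[
Z\lesssim\|\partial_xc\|_{L^5_xL^6_y}+\sum_{j\ge0}\|c_{2^{-j-1}}-c_{2^{-j}}\|_{L^5_xL^6_y}
\lesssim\Theta^{2/15}\sum_{j\ge0}2^{-j/30}J_{2^{-j}}^{1/6}.
\]
H\"older's inequality in $j$ gives \eqref{Z}.

\emph{Step 2: a pointwise expansion.} Abbreviate $w_1=w(z+h,y)$, $w_0=w(z,y)$, $\phi_i=|w_i|$, $c=c(x,y)$ and $\omega=\omega(x)$. Let
\[
R=(\phi_1^4-\phi_0^4)w_1\overline{w_0}-4\omega c^5(\phi_1-\phi_0).
\]
We claim that
\begin{equation}\label{R}
|R|\lesssim c^4\big(|w_1-\omega w_0|^2+|\phi_1-\phi_0|^2+|\phi_0-c|^2\big)+|\phi_0-c|^5\phi_1+|\phi_1-c|^5\phi_0 .
\end{equation}
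Let $\phi_*=\max(\phi_0,\phi_1)$. If $\phi_*\le2c$, write
\[
R=(\phi_1-\phi_0)\Big[(\phi_1+\phi_0)(\phi_1^2+\phi_0^2)\big((w_1-\omega w_0)\overline{w_0}+\omega\phi_0^2\big)-4\omega c^5\Big].
\]
The bracket is $O\big(c^4(|w_1-\omega w_0|+|\phi_1-c|+|\phi_0-c|)\big)$, which gives \eqref{R}. If $\phi_*>2c$, then $|R|\le\phi_*^5\min(\phi_0,\phi_1)+4c^4\phi_*^2$ and $\phi_*\le2(\phi_*-c)$, which again gives \eqref{R}.

\emph{Step 3: integration.} Integrate \eqref{R} against $\chi(x-z)\,dy\,dz\,dx\,dh$, with $0<h<\eps$. Since $\|c\|_\infty^4\le\Theta\rho$, the quadratic terms contribute $O(\Theta Q)$, by Lemma \ref{lem:coer} and \eqref{Qq}. For the term $|\phi_0-c|^5\phi_1$, integrate first in $h$, using
\[
\int_0^\eps\phi(z\pm h,y)\,dh\lesssim c(z,y).
\]
By H\"older's inequality in $y$, its contribution is $O(Z^5\sup p^{1/6})$. The last term is treated in the same way after replacing $z$ by $z-h$. By \eqref{Z} and $\sup p\lesssim J_1\le J^*$, we conclude that
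\begin{equation}\label{Rint}
\int_0^\eps\!\!\iiint\chi(x-z)|R|\,dy\,dz\,dx\,dh\lesssim\Theta^{2/3}(Q+J^*).
\end{equation}

By the definition of $R$,
\[
\chi*N_h(x)=4\omega(x)\big(c^5(x),\delta_hc(x)\big)+\iint\chi(x-z)R\,dy\,dz .
\]
Taylor's formula, the bound $c(x+h)\le e\,c(x)$ and \eqref{co1} give
\[
|\delta_hp-6(c^5,\delta_hc)|\lesssim\|c\|_\infty^4\|\delta_hc\|_2^2\le\Theta\rho\|\delta_h\phi\|_{(x)}^2\lesssim\Theta q_h .
\]
Together with \eqref{Rint} and \eqref{Qq}, this proves \eqref{pr1}.

For \eqref{pr2}, integrate the inequality $|N_h(z)|\le\int(|R|+8c^5|\phi_1-\phi_0|)\,dy$ against $\chi(x-z)\,dz\,dx\,dh$. The first term is covered by \eqref{Rint}. For the second, use $\|c^5\|_2\|\delta_h\phi\|_{(x)}\lesssim(\sigma p\,q_h)^{1/2}\le\sigma p+q_h$, then \eqref{co2} and \eqref{Qq}.
\end{proof}

\begin{proposition}[Fixed-time estimates]\label{prop:fixed}
One can fix $\eps$, depending only on $E_0$, so that for all $w$ as above and all bounded real $b$,
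\begin{gather}
\cN_w[\alpha(k)\psi(\xi)]\ge-Q-C\Theta^{2/3}(Q+J^*),\label{f1}\\
|\cN_w[b(k)\psi(\xi)]|+|\cN_w[b(k)m(\xi)]|\lesssim\sup|b|\,(Q+J^*),\label{f2}\\
\|w\|_{L^6}^6\lesssim1+\sum_{j\ge0}J_{2^{-j}}.\label{f3}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Gamma=\frac12\sgn*\,\gamma$. Then $\alpha*g_h=\chi*\Gamma$, $\Gamma'=\gamma$ and $|\Gamma|\lesssim1$. By \eqref{Nodd},
\[
\cN_w[\alpha(k)\psi(\xi)]=-2\eps^{-3}\int_0^\eps(\eps-h)\re\int(\chi*N_h)\overline\Gamma\,dx\,dh .
\]
By \eqref{pr1}, replacing $\chi*N_h$ by $\frac23\omega\delta_hp$ costs $O(\eps^{-2}\Theta^{2/3}(Q+J^*))$. Now $\delta_hp=P'$, where $P(x)=\int_0^hp(x+z)\,dz\ge0$, and $\|P/\rho\|_{L^2}\lesssim hQ^{1/2}$ by \eqref{co2}. The function $\omega\overline\Gamma$ is bounded and Lipschitz. Integrating by parts and using \eqref{co1}, we find
\[
-\re\int\omega\overline\Gamma\,\delta_hp\,dx=\int P\,\frac{|\gamma|^2}\rho\,dx+\re\int P\omega'\overline\Gamma\,dx
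\ge-ChQ^{1/2}\Big(\int q_h\,dx\Big)^{1/2}.
\]
The discarded term has a good sign because the equation is defocusing. By Cauchy--Schwarz in $h$ and \eqref{Qq}, the main term is at least
\[
-C\eps^{-1}Q^{1/2}\cdot\eps^{1/2}(\eps^3Q)^{1/2}=-C\eps Q .
\]
Fix $\eps$ so that $C\eps\le1$. This proves \eqref{f1}. Estimate \eqref{f2} follows from \eqref{Nabs} and \eqref{pr2}.

Finally, $0\le c_{1/2}\le2c$, so Lemma \ref{lem:coer} gives
\[
\|c_{1/2}^6-c^6\|_{L^1(\R^2)}\lesssim\int\|c^5\|_2\|c_{1/2}-c\|_2\,dx\lesssim\int(\sigma p)^{1/2}(\rho v)^{1/2}\,dx\lesssim J_1 .
\]
By scaling and \eqref{Jscale}, $\|c_{\lambda/2}^6-c_\lambda^6\|_{L^1}\lesssim J_\lambda$. Sum over $\lambda=2^{-j}$ and use $\int p\le\int\sigma\rho^2\lesssim1$ to obtain \eqref{f3}.
\end{proof}

\section{Morawetz estimate along a concave scale and proof of Theorem \ref{Thm2}}\label{sec:mor}

The parameter $\eps$ is now fixed. From $m(\xi)=\eps^{-2}\big(1-\frac{\sin\eps\xi}{\eps\xi}\big)$ we read off
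\begin{equation}\label{psi}
m(\xi)\lesssim\min(\xi^2,1),\qquad|m'|\lesssim1,\qquad|\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1}),\qquad|\psi'(\xi)|\lesssim(1+|\xi|)^{-2}.
\end{equation}
Let $L$ be an admissible scale. For $0<s\le1$ put $r=sL(t)$, and let $X_s,Y_s$ be the coordinates \eqref{XY}; thus $Y_s=sY_1$. Let $w_s$ be the transform of $u(t)$ in Lemma \ref{lem:cov}, with this $r$ and $\beta=r'$. Define
\[
D_s(t)=r^{-2}\av{\kappa(X_s)m(Y_s)}=r^{-2}Q(w_s),\qquad
D_s^*=\sum_{j\ge0}2^{-j/30}D_{2^{-j}s},\qquad
\cD(t)=\int_0^1D_s(t)\,\frac{ds}s .
\]
By \eqref{Jscale} and \eqref{co2}, for $\lambda\le1$,
\begin{equation}\label{JD}
J_\lambda(w_s)=\lambda^{-2}J_1(w_{\lambda s})\lesssim r^2D_{\lambda s}.
\end{equation}
Consequently
\begin{equation}\label{Dstar}
Q(w_s)+J^*(w_s)\lesssim r^2D_s^*,\qquad\text{and clearly}\qquad\int_0^1D_s^*\,\frac{ds}s\lesssim\cD .
\end{equation}

\subsection{Slow variation of the gain}

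Put
\[
B(t)=t^{-3/2}+\int_0^\infty\min(1,r^{-2})K_r(t)\,dr .
\]
By Lemma \ref{lem:classical}, $\int_1^\infty B\,dt\lesssim1$.

\begin{lemma}\label{lem:slow}
The function $\cD$ is locally integrable on $[T,\infty)$. For every integer $n\ge T$ and $t\in[n,n+1]$,
\[
\cD(t)\lesssim B(t)+\int_n^{n+1}(\cD+B)\,d\tau .
\]
\end{lemma}

\begin{proof}
Write $X,Y$ for $X_s,Y_s$. Since $r'/r\le1/t$ and $X^2\kappa(X)$ is bounded,
\begin{equation}\label{crude}
D_s\lesssim r^{-2}\av{\kappa(X)Y^2}\lesssim\av{\kappa(X)(\xi^2+k^2/t^2)}\lesssim rK_r+r^2t^{-2}.
\end{equation}
Integrating against $dr/r$ over $0<r\le L(t)$ proves the local integrability.

Let $t\in[n,n+1]$. If $s<1/L(n)$, then $r\le2$, because $L/t$ is nonincreasing. By \eqref{crude}, these values of $s$ contribute $O(B(t))$ to $\cD(t)$.

If $s\ge1/L(n)$, then $r\ge1$ on $[n,n+1]$. By Lemmas \ref{lem:id} and \ref{lem:cov},
\[
\frac{dD_s}{dt}=-\frac{2r'}rD_s+\frac2{r^4}\av{\kappa'(X)Ym(Y)}-\frac{r''}{2r}\av{X\kappa(X)m'(Y)}+\frac1{r^4}\cN_{w_s}[\kappa(k)m(\xi)].
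\]
The first and last terms are $O(D_s^*)$, by \eqref{f2} and \eqref{Dstar}. The second is $O(r^{-1}K_r+t^{-2})$, by $|Y|m(Y)\lesssim Y^2$ and \eqref{crude}. The third is $O(t^{-2})$, by \eqref{adm}. As $L\le t$,
\[
\int_{1/L(n)}^1\Big|\frac{dD_s}{dt}\Big|\frac{ds}s\lesssim\cD+\int_1^\infty K_r\frac{dr}{r^2}+\frac{\log t}{t^2}\lesssim\cD+B .
\]
It remains to integrate the inequality $D_s(t)\le\int_n^{n+1}(D_s+|dD_s/d\tau|)\,d\tau$ over these $s$.
\end{proof}

\subsection{Two monotonicity formulas}

For $\nu\in\{0,1\}$ consider the symbols
\[
a^\nu_s=\alpha\Big(\frac k{s^\nu L}\Big)\psi(Y_s).
\]
The choice $\nu=1$ gives the functional \eqref{symbol}, which will control $\cD$. The choice $\nu=0$ will then control $\cI_L$. By Lemma \ref{lem:cov}, \eqref{f2} and \eqref{Dstar},
\begin{equation}\label{Na}
|\cN_{u(t)}[a_s^\nu]|\lesssim D_s^* .
\end{equation}

\begin{lemma}\label{lem:mono}
Uniformly in $T'>T$,
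\begin{gather}
\int_T^{T'}\!\!\int_0^1\big(2D_s+\cN_{u(t)}[a_s^1]\big)\frac{ds}s\,dt\le C,\label{m1}\\
\int_T^{T'}L^{-2}\cI_L\,dt\lesssim1+\int_T^{T'}\cD\,dt.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{XY},
\[
\cT a_s^\nu=f_s^\nu-\frac{sL''}2\,k\,\alpha\Big(\frac k{s^\nu L}\Big)\psi'(sY_1),
\]
where
\[
f_s^1=2r^{-2}\kappa(X_s)m(Y_s)\ge0,\qquad f_s^0=2L^{-2}\kappa(X_1)Y_1\psi(sY_1)\ge0 .
\]
Since $|k|\le2(L|\xi|+|Y_1|)/L'$, \eqref{psi} shows that Lemma \ref{lem:id} applies to each $a_s^\nu$. Integrate \eqref{id} over $[T,T']$, and then against $ds/s$ over $(0,1)$. The boundary terms are $O(1)$, because
\[
\int_0^1|a_s^\nu|\,\frac{ds}s\le\int_0^\infty\psi(\xi)\,\frac{d\xi}\xi\lesssim1 .
\]
The nonlinear term converges absolutely, by \eqref{Na}, \eqref{Dstar} and Lemma \ref{lem:slow}. So does the term containing $L''$, since on $[T,T']$
\[
|k|\int_0^1|\psi'(sY_1)|\,ds\lesssim\frac{|k|}{1+|Y_1|}\le C(L,T')(1+|\xi|).
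\]

The term containing $L''$ is nonnegative. Indeed, $s\mapsto k\alpha(k/(s^\nu L))$ is bounded, nonnegative and nonincreasing, and $\int_0^s\psi'(s'Y_1)\,ds'=\psi(sY_1)/Y_1\ge0$. An integration by parts in $s$ therefore gives
\[
\int_0^1k\,\alpha\Big(\frac k{s^\nu L}\Big)\psi'(sY_1)\,ds\ge0 .
\]
As $L''\le0$ and $S\ge0$, we may discard this term, and we obtain
\[
\int_T^{T'}\!\!\int_0^1\big(\av{f_s^\nu}+\cN_{u(t)}[a_s^\nu]\big)\frac{ds}s\,dt\le C .
\]
For $\nu=1$ this is \eqref{m1}. For $\nu=0$ it gives \eqref{m2}, by \eqref{Na}, \eqref{Dstar} and
\[
\int_0^1Y\psi(sY)\,\frac{ds}s=|Y|\int_0^{|Y|}\psi(\xi)\,\frac{d\xi}\xi\gtrsim\min(|Y|,Y^2).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{Thm2}}

Assume that $\cC(t,L(t))\le\eta\le1$ for $t\ge T$. We first estimate $\Theta(w_s)$. Let $\lambda\le1$, and form $\rho_\lambda$ and $c_\lambda$ from $w_s$. Since $\rho_\lambda(x+z)\ge e^{-|z|/\lambda}\rho_\lambda(x)$, and $\cC(t,\ell)$ increases with $\ell$,
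\[
(\lambda\rho_\lambda(x))^2\le\lambda\int\rho_\lambda^2=\av{\kappa(k/\lambda)}_{w_s}=\cC(t,\lambda r)\le\eta .
\]
Also $\|\partial_yc_\lambda\|_\infty\le\|\chi_\lambda\|_{L^2}\|\partial_yw_s\|_{L^\infty_yL^2_x}\le\lambda^{-1/2}G(t)$. The second inequality in \eqref{GN} then gives
\[
\theta_\lambda\lesssim G^{4/3}(\lambda\rho_\lambda)^{1/3}\le\eta^{1/6}G^{4/3}.
\]
Together with \eqref{theta} and \eqref{unit}, this shows that
\[
\Theta(w_s)^{2/3}\lesssim\mu(t):=\min\big(1,\eta^{1/9}G(t)^{8/9}\big),\qquad\int_n^{n+1}\mu\,dt\lesssim\eta^{1/9}.
\]

By Lemma \ref{lem:cov}, \eqref{f1} and \eqref{Dstar}, we have $\cN_{u(t)}[a_s^1]\ge-D_s-C\mu D_s^*$. Insert this in \eqref{m1}, with $T'$ an integer, and apply Lemma \ref{lem:slow} on each unit interval. Since $\mu\le1$ and $\int B\lesssim1$,
\[
\int_T^{T'}\cD\,dt\lesssim1+\int_T^{T'}\mu\cD\,dt\lesssim1+\eta^{1/9}\int_T^{T'}\cD\,dt .
\]
The integral is finite, and the constants do not depend on $L$, $T$, $T'$ or $\eta$. For small $\eta$ we conclude that
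\begin{equation}\label{Dbound}
\int_T^\infty\cD\,dt\lesssim1 .
\end{equation}

By \eqref{f3} and \eqref{JD},
\[
\|u(t)\|_{L^6}^6=r^{-2}\|w_s\|_{L^6}^6\lesssim r^{-2}+\sum_{j\ge0}D_{2^{-j}s}.
\]
Integrating against $ds/s$ over $[\frac12,1]$ gives $\|u(t)\|_{L^6}^6\lesssim L^{-2}+\cD$, and (i) follows from \eqref{Dbound}. By \eqref{m2} and \eqref{Dbound}, $\int_T^\infty L^{-2}\cI_L\,dt<\infty$. So (ii) follows from Lemma \ref{lem:decay}.\qed

\section{The proof of Theorem \ref{Thm1}}\label{sec:end}

It remains to choose the scale.

\begin{lemma}[A concave minorant]\label{lem:minorant}
Let $\Lambda:[1,\infty)\to(0,\infty)$ be continuous, with $\Lambda(t)\to\infty$ and $\inf_{t\ge1}\Lambda(t)/t=0$. Then there are an admissible scale $L\le\Lambda$ and times $t_j\to\infty$ such that $L(t_j)\ge\Lambda(t_j)/2$.
\end{lemma}

\begin{proof}
For $\tau>0$ put
\[
\ell_\tau(t)=\beta_\tau\frac{t\tau}{t+\tau},\qquad\beta_\tau=\min_{t\ge1}\Lambda(t)\Big(\frac1t+\frac1\tau\Big)>0 .
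\]
The ratio $\ell_\tau/\Lambda$ has maximum $1$ and tends to $0$ as $t\to\infty$. As $\tau\to\infty$ we have $\beta_\tau\to0$, so $\ell_\tau/\Lambda\to0$ locally uniformly. Starting from $T_1=1$, we can therefore choose $\tau_j$ and then $T_{j+1}\ge T_j+1$, for $j=1,2,\dots$, so that $\ell_{\tau_j}/\Lambda\le2^{-j}$ outside $[T_j,T_{j+1})$.

Set $L=\frac12\sum_j\ell_{\tau_j}$. Then $L\le\Lambda$, and $L(t_j)\ge\Lambda(t_j)/2$ at a maximum point $t_j\ge T_j$ of $\ell_{\tau_j}/\Lambda$. Each $\ell=\ell_\tau$ satisfies $0<\ell'\le\ell/t$ and $0\le-\ell''\le2\ell/t^2$. Hence the series converges locally in $C^2$, and $L$ satisfies the same inequalities. Finally, $L$ increases to infinity and $L/t$ decreases to zero, so $1\le L\le t$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Existence and uniqueness were shown in Lemma \ref{lem:gwp}. We may assume $u\ne0$. Since $\overline{u(-t)}$ is also a solution, it suffices to consider $t\to+\infty$. Take $\eta$ as in Theorem \ref{Thm2}, decreased if necessary so that $\eta<M^2/4$.

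The function $\cC(t,\ell)$ is continuous, and it increases strictly from $0$ to $M^2/4$ as $\ell$ runs over $(0,\infty)$. So the equation
\[
\cC(t,\Lambda(t))=\eta
\]
defines a continuous positive function $\Lambda$. By Lemma \ref{lem:decay}, $\Lambda(t)\to\infty$. In view of Theorem \ref{Thm2}(i) and Proposition \ref{prop:crit}, it is enough to find an admissible $L\le\Lambda$ with $\int_T^\infty L^{-2}\,dt<\infty$.

If $\inf_{t\ge1}\Lambda(t)/t>0$, take $L(t)=\delta t$ with $\delta$ small and $T\ge1/\delta$.

Otherwise take $L$ and $t_j$ from Lemma \ref{lem:minorant}. By Plancherel, with $g_0=\|u(t,\cdot)\|_2^2$,
\[
\cC(t,\ell)=\frac\ell{2\pi}\int\frac{|\widehat{g_0}(\xi)|^2}{(1+\ell^2\xi^2)^2}\,d\xi,
\]
so $\cC(t,2\ell)\le2\cC(t,\ell)$. Hence $\cC(t_j,L(t_j))\ge\eta/2$ for all large $j$. By Theorem \ref{Thm2}(ii), this forces $\int_T^\infty L^{-2}\,dt<\infty$, and the proof is complete.
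\end{proof}

\end{document}
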